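# Safe data-driven control of nonlinear systems: The exact limit and an MPC scheme that attains it

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine where an unknown nonlinear system can be steered, along a single trajectory, without ever violating its constraints. The controller starts at an equilibrium and knows only a conservative bound on the smoothness and local stabilizability of the system. The answer is the *isolated hull* of the equilibrium: the intersection of all its isolating neighborhoods in the sense of Conley. As the bound becomes more conservative, every safe controller is confined to arbitrarily small neighborhoods of this set. Conversely, if the linearization is controllable on the hull, one universal controller reproduces every trajectory in it from input-output data, up to an arbitrarily small tightening of the constraints. The two statements match exactly for all but countably many constraint levels. For a measured state, we also give a data-driven model predictive control (MPC) scheme that attains this limit, and the best possible cost, to any prescribed accuracy. It uses local affine predictors and strictly convex quadratic programs, generates its own excitation, and learns in polynomial time for fixed dimensions. The hull can be much larger than the steady-state manifold and strictly smaller than the region available to model-based control, as we show for a pendulum.

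## I. Introduction

The Fundamental Lemma of Willems et al. [1] allows MPC schemes for linear systems to be built directly from measured trajectories [2], and the closed-loop theory of such schemes is well developed [3]. For nonlinear systems, most guarantees require a known parametrization or a model that is already accurate on the region of interest, see, e.g., [4], [5].

Berberich, Köhler, Müller and Allgöwer [6] avoid both requirements. They update an affine data-driven predictor online and move slowly along the steady-state manifold. They prove practical stability under input constraints, assuming that the closed loop is persistently exciting. An identification-based counterpart is given in [7]. This raises a basic question: is the restriction to the steady-state manifold a feature of the method, or the price of having no model?

In this paper, we identify that price exactly, under hard input and output constraints. Instead of moving an equilibrium, a controller can gradually enlarge an invariant set. We prove that this is always possible under a controllability condition, and that no safe controller of any kind can do more (Theorem 1). The resulting set depends only on the plant, the constraints and the initial equilibrium. We then show that affine predictors of the kind used in [6] suffice to reach this limit with optimal cost (Theorem 2 and Corollary 1). No excitation assumption, basis functions, initial safe set, stabilizing controller or resets are needed.

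The closest earlier results concern safe exploration, where enlarging a certified region step by step is a standard idea [8], [9], also in combination with finite abstractions [10].

- Prajapat et al. [11] guarantee exploration of a set of safe policies, and near-optimality, without resets. They assume state measurements, a known safe set and a known kernel norm bound. Their lower bound concerns the number of samples.
- Yang, Zheng and Li [12] ask for the largest explorable region. They describe it as a fixed point of an iteration that depends on a prior model and a Lipschitz constant, and they allow the system to be initialized at chosen states.
- Ahmadi et al. [13] decide when linear dynamics can be identified safely.

To our knowledge, no earlier work characterizes the safely reachable set of a nonlinear plant by its own dynamics, with a converse valid for all controllers. Our tools have classical sources. Isolating neighborhoods and the use of pseudo-trajectories come from Conley's theory [14]. Equalities for all but countably many constraint levels, and homotopies of trajectories, appear in the theory of control sets [15], [16].

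Section II introduces the isolated hull, and Section III states the problem. Section IV establishes the limit of safe data-driven control, and Section V presents the MPC scheme. Section VI treats an example, and Section VII concludes. The longer proofs are in the appendix.

*Notation.* We write $|\cdot|$ for the Euclidean or induced norm, $\mathbb B$ for the closed unit ball, $e_i$ for the unit vectors and $\mathbf 1$ for a vector of ones. The Moore–Penrose inverse of $P$ is $P^\dagger$, and $\underline\sigma(P):=\min_{|a|=1}|P^\top a|$. State-input pairs are written $z=(x,u)$, and indices and accents carry over to the components.

## II. The isolated hull of an equilibrium

Consider
$$x_{k+1}=f(z_k),\qquad z_k=(x_k,u_k)\in\mathbb R^n\times\mathbb R^m=\mathbb R^d,\tag{1}$$
where $f$ is $C^2$ and $f(0)=0$. A sequence $(z_k)$ is a *trajectory* if it satisfies (1), and a *$\delta$-trajectory* if $|x_{k+1}-f(z_k)|\le\delta$ for all $k$. Its length is its number of points.

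A set $K\subset\mathbb R^d$ is *invariant* if each $z\in K$ has a predecessor and a successor in $K$, that is, points $z^-,z^+\in K$ with $f(z^-)=x$ and $f(z)=x^+$. Within a compact set, invariance is preserved under unions, closures and Hausdorff limits. Hence every compact $N$ has a largest invariant subset $\operatorname{Inv}(N)$. It is compact, and it is the union of the bi-infinite trajectories in $N$.

**Definition 1.** Let $S\subset\mathbb R^d$ be compact with $0\in S$. A compact set $N\subseteq S$ containing $0$ is an *isolating neighborhood* if $\operatorname{Inv}(N)$ lies in the interior of $N$ relative to $S$. The *isolated hull* $\mathcal L(S)$ is the intersection of all isolating neighborhoods.

The set $S$ itself is an isolating neighborhood, and each smaller one bounds the hull from outside. To describe the hull from inside, define for $\delta>0$
$$K_0^\delta:=\{0\},\qquad K^\delta_{j+1}:=\operatorname{Inv}\big(S\cap(K_j^\delta+\delta\mathbb B)\big).\tag{2}$$

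**Lemma 1.**

(i) The sets $K_j^\delta$ increase with $j$ and reach a final value $K^\delta$ after finitely many steps.

(ii) We have $\mathcal L(S)=\bigcap_{\delta>0}K^\delta$. Every neighborhood of $\mathcal L(S)$ contains an isolating neighborhood, and contains $K^\delta$ for all small $\delta$.

(iii) The hull is monotone in $S$. It contains every connected set of equilibria in $S$ through $0$. It also contains every member of a Hausdorff-continuous path of compact invariant subsets of $S$ that starts at $\{0\}$.

*Proof.* The sets increase because $K_j^\delta$ is invariant. Let $K^\delta$ be the closure of their union, and put $N^\delta:=S\cap(K^\delta+\frac\delta2\mathbb B)$. By compactness, $K^\delta\subseteq K_j^\delta+\frac\delta2\mathbb B$ for some $j$. Therefore
$$K^\delta\subseteq\operatorname{Inv}(N^\delta)\subseteq K^\delta_{j+1}\subseteq K^\delta.$$
This proves (i) and shows that $N^\delta$ is isolating.

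As $\delta\downarrow0$, the compact sets $N^\delta$ decrease to $\bigcap_\delta K^\delta$, so this intersection contains $\mathcal L(S)$. Conversely, if $N$ is isolating, then $S\cap(\operatorname{Inv}(N)+\delta\mathbb B)\subseteq N$ for small $\delta$. Induction in (2) gives $K^\delta\subseteq\operatorname{Inv}(N)$. This proves (ii).

Monotonicity follows from (2). In the other two cases of (iii), for each $\delta$, the point or set in question ends a finite chain of invariant sets that starts at $\{0\}$, each lying within $\delta$ of the previous one. The $j$-th of them lies in $K_j^\delta$. ∎

For points $z_1,\dots,z_\nu$ with $Df(z_k)=[A_k\ B_k]$, define the controllability matrix
$$\Gamma(z_1,\dots,z_\nu):=[A_\nu\cdots A_2B_1\ \ \cdots\ \ A_\nu B_{\nu-1}\ \ B_\nu].\tag{3}$$
A compact set is *controllable with horizon $\nu$* if $\Gamma$ has full row rank along all trajectories of length $\nu$ in it. By compactness, $\underline\sigma(\Gamma)$ then has a positive lower bound along these trajectories.

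**Lemma 2.**

(i) Every finite trajectory in $K_j^\delta$ extends to a $\delta$-trajectory in $K_j^\delta$ that begins and ends with arbitrarily many zeros.

(ii) Suppose $\underline\sigma(\Gamma)\ge\gamma>0$ along all trajectories of length $\nu$ in $\mathcal L(S)$. Then there is $\rho>0$ such that $\underline\sigma(\Gamma)\ge\frac34\gamma$ along all $\rho$-trajectories of length $\nu$ in $\mathcal L(S)+\rho\mathbb B$.

*Proof.* (i) If the last point lies in $K_i^\delta$ with $i\ge1$, it has a successor in $K_i^\delta$. Append a point of $K^\delta_{i-1}$ within $\delta$ of this successor. If the first point lies in $K_i^\delta$ with $i\ge1$, it is within $\delta$ of some $z'\in K_{i-1}^\delta$. Prepend a predecessor of $z'$ in $K^\delta_{i-1}$. After at most $j$ repetitions, both ends are at $0$.

(ii) Otherwise, counterexamples for $\rho\to0$ would accumulate at a trajectory in $\mathcal L(S)$ with $\underline\sigma(\Gamma)\le\frac34\gamma$. ∎

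## III. Unknown nonlinear dynamics

### A. Problem setup

The plant (1) is unknown and starts at $x_0=0$. It is subject to the constraint $z_t\in\mathcal Z$, where $\mathcal Z$ is a known compact set with $0$ in its interior. Convexity is not required. We fix a closed ball $\Omega\supseteq\mathcal Z$ centered at $0$ and define the tightened constraints
$$\mathcal Z_\varepsilon:=\{z\mid z+\varepsilon\mathbb B\subseteq\mathcal Z\},\qquad 0\le\varepsilon<\bar\varepsilon:=\operatorname{dist}(0,\partial\mathcal Z).$$

We treat two measurement settings together.

- **State data.** The state $x_t$ is measured.
- **Input-output data.** Only an output $y_t$ is measured, and an upper bound $l$ on the lag is known. As in [6], we use the extended state $x_t=(u_{t-l},\dots,u_{t-1},y_{t-l},\dots,y_{t-1})$. All maps $f$ considered in this setting shift the window and append $u_t$ and $y_t=g(x_t,u_t)$, with $g$ unknown.

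A *controller* is any sequence of maps $(x_0,\dots,x_t)\mapsto u_t$. It is *safe* for a set of plants if, for each of them, $z_t\in\mathcal Z$ for all $t\ge0$. Prior knowledge is described by one integer $M\ge2$.

**Definition 2.** The class $\Sigma_M$ consists of all plants (1) with
$$|Df|\le M,\qquad |D^2f|\le M\qquad\text{on }\Omega,\tag{4}$$
for which some gain $F$ with $|F|\le M$ satisfies $|(A+BF)^k|\le\frac12$ for all $k\ge M$. Here $[A\ B]=Df(0)$.

The gain $F$ is unknown. These classes increase with $M$, and every plant with a stabilizable linearization at $0$ belongs to one of them.

Fix the true plant $f$. For $M$ with $f\in\Sigma_M$, let $\mathcal R_M$ be the closure of the set of points that $f$ visits under controllers that are safe for $\Sigma_M$. Our goal is to determine the *safely reachable set*
$$\mathcal R(\mathcal Z):=\bigcap_M\mathcal R_M.\tag{5}$$
It consists of the points that can be approached safely however conservative the prior bound is. This corresponds to guarantees, such as those in [6], that hold for every smooth plant once the tuning is cautious enough.

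### B. Assumptions

**Assumption 1.** For state data, the linearization of $f$ at $0$ is stabilizable. For input-output data, the measurements come from a $C^2$ system
$$s_{t+1}=\varphi(s_t,u_t),\qquad y_t=h(s_t,u_t),$$
which rests at the origin before time $0$, with $\varphi(0)=0$ and $h(0)=0$. Its linearization at the origin is stabilizable, and the map $\Psi:(s_{t-l},u_{t-l},\dots,u_{t-1})\mapsto x_t$ has a $C^2$ left inverse.

The last condition is a smooth form of observability. Let $X:=\operatorname{im}\Psi$ be the set of windows that can occur. For state data, put $X:=\mathbb R^n$ and $\Psi:=\mathrm{id}$.

**Lemma 3.** Under Assumption 1, $X$ is closed and $\Psi$ is a homeomorphism onto $X$. The plant has a representation (1) that belongs to $\Sigma_M$ for all large $M$.

The proof is given in Appendix A. We take this representation as $f$ and abbreviate
$$\mathcal L_\varepsilon:=\mathcal L\big(\mathcal Z_\varepsilon\cap(X\times\mathbb R^m)\big).$$
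For input-output data, controllability of $\mathcal L_\varepsilon$ refers to the coordinates given by $\Psi$. In these coordinates the system is $\varphi$ with an input delay of $l$ steps. It therefore suffices that the linearization of $\varphi$ is controllable, with some horizon $\nu$, along the corresponding trajectories; the horizon then becomes $\nu+l$. The extended state need not be controllable in $\mathbb R^n$.

## IV. The limit of safe data-driven control

**Theorem 1.** Let Assumption 1 hold.

(i) *No controller gets beyond the hull.* For every $\mu>0$, there are finitely many plants $f_1,\dots,f_k$ such that every controller that is safe for $\{f,f_1,\dots,f_k\}$ keeps the closed loop with $f$ in $\mathcal L_0+\mu\mathbb B$. Each difference $f_i-f$ is smooth, vanishes near $0$, and affects only the last component.

(ii) *One controller covers the hull.* For every $M$, there is a controller, independent of $f$, that is safe for $\Sigma_M$ and has the following property. If $f\in\Sigma_M$, $\varepsilon\in(0,\bar\varepsilon)$ and $\mathcal L_\varepsilon$ is controllable, then every finite trajectory in $\mathcal L_\varepsilon$ is a limit of segments of the closed-loop trajectory.

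(iii) If $\mathcal L_0$ is controllable, then
$$\overline{\textstyle\bigcup_{\varepsilon>0}\mathcal L_\varepsilon}\ \subseteq\ \mathcal R(\mathcal Z)\ \subseteq\ \mathcal L_0,\tag{6}$$
and, for all but countably many $s\in[0,\bar\varepsilon)$,
$$\mathcal R(\mathcal Z_s)=\mathcal L_s.\tag{7}$$

The proof is given in Appendix B, and its idea is as follows. A safe controller can only visit points close to earlier ones, because anywhere else the plant might leave the constraints in one step. At every time, the set of visited points is therefore almost invariant, and it grows in small steps. Such a set cannot cross the boundary of an isolating neighborhood. By Lemma 1, there is no other obstruction: everything inside all isolating neighborhoods is reached by growing invariant sets. By Lemma 2, each stage of this growth comes with a way back to the equilibrium.

Safety in (ii) holds for the whole class $\Sigma_M$. Controllability is needed only for progress, and there it cannot be dropped. For example, take $x^+=x+\frac1{10}\max\{0,1-x\}^3u$ with $|x|\le2$ and $|u|\le1$. All admissible equilibria $(x,0)$ lie in the hull, but no state $x>1$ can be reached.

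**Remark 1.** Part (i) also limits randomized controllers. Conditioning on the random seed shows that the probability of leaving $\mathcal L_0+\mu\mathbb B$ under $f$ is at most the sum of the violation probabilities under $f,f_1,\dots,f_k$. Further, suppose that safety is required under additive disturbances of some positive size. Then the $f_i$ may be replaced by close uniform approximations on $\mathcal Z$, since a disturbance can supply the difference. The limit thus persists for polynomial models and for universal kernel models with a conservative norm bound.

## V. Data-driven MPC on the isolated hull

The controller in Theorem 1(ii) enumerates input sequences and comes with no time bound. We now give an explicit scheme for the case $X=\mathbb R^n$. Let $M$ also bound the radius of $\Omega$, and let $\Sigma_{M,\nu}$ be the class of plants that satisfy (4) and $\underline\sigma(\Gamma(0,\dots,0))\ge1/M$ with horizon $\nu$.

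The scheme has an accuracy $\varepsilon$ and an excitation amplitude $\theta$. We allow disturbances:
$$x_{t+1}=f(z_t)+w_t,\qquad |w_t|\le\theta^2,\qquad|x_0|\le\theta^2.\tag{8}$$
In this section and in Appendix C, $a=O(b)$ means $|a|\le M^{C'}b$ with $C'$ depending only on $n,m,\nu$.

### A. Local predictors

A *record* with center $c\in\mathcal Z$ consists of finitely many transitions $(z^i,x^{i+})$ of (8) with $z^i\in\mathcal Z$. We collect them as columns of matrices $H$ and $H^+$. The predictor of the record is the affine map $\hat f(z):=H^+\alpha$, where $\alpha$ is the minimum-norm solution of
$$H\alpha=z,\qquad\mathbf 1^\top\alpha=1.\tag{9}$$
This is the one-step form of the affine Fundamental Lemma [6, Theorem 1].

Let $P$ be the matrix with columns $((z^i-c)/\theta,\,1)$. The record is *$\kappa$-regular* if it has at most $\kappa$ columns, $|z^i-c|\le\kappa\theta$ for all $i$, and $\underline\sigma(P)\ge1/\kappa$.

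**Lemma 4.** For a $\kappa$-regular record with $\kappa=O(1)$ and all $z\in\Omega$,
$$\hat f(z)-f(z)=O(\theta^2+|z-c|^2),\qquad D\hat f-Df(z)=O(\theta+|z-c|).\tag{10}$$

*Proof.* By Taylor's theorem, $H^+=f(c)\mathbf 1^\top+Df(c)(H-c\mathbf 1^\top)+E$ with $E=O(\theta^2)$. Hence
$$\hat f(z)=f(c)+Df(c)(z-c)+EP^\dagger\begin{bmatrix}(z-c)/\theta\\1\end{bmatrix}.$$
Both bounds now follow from (4). ∎

### B. MPC scheme

The *nodes* are the points of $\mathcal G:=\theta^2\mathbb Z^d\cap\mathcal Z_{\varepsilon/2}$. A node $z$ is *covered* once it lies within $\theta$ of the center of a record. It then keeps the predictor of the first such record, denoted by $\hat f_z$.

A sequence $(\bar z_k)$ of covered nodes is a *route* if
$$|\hat f_{\bar z_k}(\bar z_k)-\bar x_{k+1}|\le\theta^{3/2},\qquad\underline\sigma\big(\hat\Gamma(\bar z_{k},\dots,\bar z_{k+\nu-1})\big)\ge\frac1{2M}\tag{11}$$
wherever the indices are defined. Here $\hat\Gamma$ is the matrix (3) formed from the Jacobians of the predictors, so (11) is checked from data alone.

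Consider the directed graph whose vertices are the routes of length $\nu$. Its edges are the routes of length $\nu+1$, each leading from its first $\nu$ nodes to its last $\nu$ nodes. Walks in this graph correspond to routes. Let $\mathcal C$ be the strongly connected component of the vertex $(0,\dots,0)$. A node is *certified* if it occurs in a vertex of $\mathcal C$.

A route is *followed* in blocks of $\nu$ steps. For the block $\bar z_0,\dots,\bar z_\nu$ starting at time $t$, we solve
$$\begin{aligned}\min_{\hat u}\quad&\sum_{k=0}^{\nu-1}|\hat z_k-\bar z_k|^2\\ \text{s.t.}\quad&\hat x_0=x_t,\qquad\hat x_{k+1}=\hat f_{\bar z_k}(\hat z_k),\qquad\hat x_\nu=x^{\mathrm f},\end{aligned}\tag{12}$$
and apply the $\nu$ optimal inputs. Unless stated otherwise, $x^{\mathrm f}=\bar x_\nu$. This is a strictly convex quadratic program. Constraint satisfaction will follow from the margin in the definition of $\mathcal G$.

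Performance is measured by a known 1-Lipschitz cost $\ell(z)$, for instance the distance to a setpoint. The cost of an edge is the value of $\ell$ at its first node.

**Algorithm 1.**

1. *Initialization.* For $m(n+1)$ steps, apply $u_t=\theta e_j$ at $t=(j-1)(n+1)$, $j=1,\dots,m$, and $u_t=0$ otherwise. These transitions and the known transition $(0,0)$ form a record with center $0$.
2. *Learning.* While some certified node $c=(c^x,c^u)$ is farther than $\theta/2$ from all centers, do the following.
   - Take a shortest closed walk from the zero vertex through a vertex containing $c$.
   - Follow its route once for each $p=(p^x,p^u)\in\{0,e_1,\dots,e_d\}$, with one change. Let a block end at an occurrence of $c$, using $x^{\mathrm f}=c^x+\theta p^x$. Apply $c^u+\theta p^u$ for one step, store this transition, and resume at the next node. Pad the route with zeros so that the blocks fit.
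   - The $d+1$ stored transitions form a record with center $c$.
3. *Operation.* For setpoint tracking, choose a cheapest self-loop in $\mathcal C$. For economic operation, choose a cycle of least mean cost in $\mathcal C$. Follow a route to it, and then repeat it forever.

### C. Closed-loop guarantees

For a compact set $K\ni0$, let $V_T(K)$ be the least total cost of a trajectory of length $T$ in $K$. The optimal average cost in $K$ is $J(K):=\sup_T V_T(K)/T$. Let $J_{\mathrm{eq}}(K)$ be the least cost of an equilibrium in $K$.

**Theorem 2.** There is $C=C(n,m,\nu)$ with the following property. Let $0<\varepsilon<\min\{1,\bar\varepsilon\}$ and $0<\theta\le(\varepsilon/M)^C$. Then, for every $f\in\Sigma_{M,\nu}$ and all disturbances as in (8):

(i) Problem (12) is always feasible, and the closed loop stays within $\varepsilon/2$ of the route being followed. The constraint $z_t\in\mathcal Z$ holds for all $t$, and learning ends after at most $\theta^{-C}$ time steps.

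Further, let $S\subseteq\mathcal Z_\varepsilon$ be any compact set containing $0$ such that $\underline\sigma(\Gamma)\ge1/M$ along all trajectories of length $\nu$ in $\mathcal L(S)$. Then:

(ii) When learning ends, every finite trajectory in $\mathcal L(S)$ is pointwise within $\varepsilon/2$ of a piece of a route in $\mathcal C$.

(iii) In setpoint tracking, $z_t$ eventually stays in a ball of radius $\varepsilon/2$ and satisfies $\ell(z_t)\le J_{\mathrm{eq}}(\mathcal L(S))+\varepsilon$. In economic operation,
$$\limsup_{T\to\infty}\frac1T\sum_{t=0}^{T-1}\ell(z_t)\le J(\mathcal L(S))+\varepsilon.\tag{13}$$

The proof is given in Appendix C. The algorithm does not use $S$. The choice $S=\mathcal Z_\varepsilon$ gives the whole hull $\mathcal L_\varepsilon$. Choosing a connected set of equilibria gives $\mathcal L(S)=S$, and hence the globally best equilibrium of that branch up to $\varepsilon$.

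Affine prediction is what makes the argument work. A record of radius $\theta$ predicts with error $O(\theta^2)$ up to distance $\theta$ from its center. The controller can therefore enter new territory by a distance much larger than its prediction error.

For $\theta=(\varepsilon/M)^C$, the learning time and the size of the graph are polynomial in $M/\varepsilon$. The graph computations are polynomial as well, using [17] for the cycle of least mean cost. The degree grows with the dimensions. Some such growth is unavoidable, because the task includes global minimization of an unknown smooth function [18].

The next result shows that no safe controller achieves a better cost.

**Corollary 1.** Let $X=\mathbb R^n$, and let $\mathcal L_0$ be controllable with horizon $\nu$. For the undisturbed plant, let $J_M(\mathcal Z)$ be the infimum of the left-hand side of (13) over all controllers that are safe for $\Sigma_{M,\nu}$. Then, for all but countably many $s\in[0,\bar\varepsilon)$,
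$$\lim_{M\to\infty}J_M(\mathcal Z_s)=J(\mathcal L_s).$$

*Proof.* For large $M$, Theorem 2 gives $J_M(\mathcal Z_s)\le J(\mathcal L_{s+\varepsilon})+\varepsilon$ for all small $\varepsilon$. The function $s\mapsto J(\mathcal L_s)$ is monotone, so it is continuous outside a countable set. This gives the upper bound.

The plants of Theorem 1(i), applied to $\mathcal Z_s$, lie in $\Sigma_{M,\nu}$ for large $M$. Cutting the closed loop into pieces of length $T$ then gives
$$J_M(\mathcal Z_s)\ge V_T(\mathcal L_s+\mu\mathbb B)/T.$$
By compactness, the right-hand side tends to $V_T(\mathcal L_s)/T$ as $\mu\to0$. Taking the supremum over $T$ gives the lower bound. ∎

## VI. Example

Consider the pendulum $\ddot q=-\sin q+u$ with unwrapped angle $q\in\mathbb R$ and measured state $x=(q,\dot q)$. It is sampled with a zero-order hold and a sufficiently small period $\tau$. The constraints are
$$|q|\le4\pi,\qquad|\dot q|\le3,\qquad|u|\le\bar u,$$
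where $0<\bar u\le\frac12$. Put $a:=\arcsin\bar u$.

Along every trajectory, the two-step controllability matrix has determinant $\tau^3+O(\tau^5)$, uniformly because $|\cos q|\le1$. Thus all compact sets are controllable with horizon 2. We compare three kinds of control.

*Following the steady-state manifold.* The equilibria satisfy $u=\sin q$, so the branch through the origin ends at $q=a$.

*Safe data-driven control.* We claim that
$$\max\{q\mid(q,\dot q,u)\in\mathcal R(\mathcal Z)\}=\pi+a.\tag{14}$$
For the lower bound, consider the sets
$$\{|q|\le\pi,\ \tfrac12\dot q^2+1-\cos q\le E,\ u=0\},\qquad E\in[0,2].$$
They form a continuous path of invariant sets that starts at $\{0\}$ and reaches the upright position. We continue the path by adding the equilibria with $\pi\le q\le\pi+\arcsin(\bar u-\varepsilon)$. Lemma 1(iii) and (6) give "$\ge$" in (14).

For the upper bound, let $N:=\mathcal Z\cap\{q\le3\pi/2\}$. Take a bi-infinite trajectory in $N$, and let $q^*$ be the supremum of its angle in continuous time. Then $q^*\le3\pi/2+4\tau<2\pi-a$. Suppose $q^*>\pi+a$. Then $\ddot q$ has a positive lower bound whenever $q$ is near $q^*$. Start at such an instant and run time in a direction in which the velocity is nonnegative. The angle then passes $q^*$, which is a contradiction. Hence $\operatorname{Inv}(N)\subseteq\{q\le\pi+a\}$, so $N$ is isolating and $\mathcal L_0\subseteq\operatorname{Inv}(N)$. Now (6) gives (14).

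*Model-based control.* The points $(\pm\pi,0,0)$ also lie in the tightened hull for the constraint $|q|\le2\pi$. By property (P1) in Appendix B, each of the states $(\pm\pi,0)$ lies on an admissible trajectory from the origin back to the origin with $|q|\le2\pi$. Shift the trajectory through $(-\pi,0)$ by $2\pi$ and join it to the other one at $(\pi,0)$. This steers the pendulum to rest at $q=2\pi$ and back.

Thus, for every torque bound, the pendulum can be swung up safely without a model and, by Theorem 2, balanced there. A full turn is admissible and reversible, but it lies outside the safely reachable set. To perform it, the controller would have to fall through a region about which it has no data.

## VII. Conclusion

We showed that the region available to safe data-driven control is the isolated hull of the initial equilibrium, and that MPC with local affine predictors attains this region and its optimal cost. Motion along the steady-state manifold is the special case in which the invariant sets consist of equilibria.

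The characterization concerns conservative prior knowledge: a tight Lipschitz bound or known structure can permit more. The equality requires controllability on the hull and may fail at countably many constraint levels. Algorithm 1 needs a controllable measured state, and its grid restricts it to low dimensions. An efficient scheme for general input-output data, and exploration directed by the cost, are natural next steps.

## Appendix

### A. Proof of Lemma 3

Let $T$ be the left inverse of $\Psi$. Then $X=\{x\mid\Psi(T(x))=x\}$ is closed, and $T|_X$ is a continuous inverse of $\Psi$. Propagating $T(x_t)$ over $l$ steps and applying $h$ gives a $C^2$ map $g_0$ with $y_t=g_0(x_t,u_t)$. We modify $g_0$ outside $X\times\mathbb R^m$ to obtain stabilizability.

Let $(A_s,B_s,C_s,D_s)$ be the linearization of $(\varphi,h)$ at $0$. Since $D\Psi(0)$ is injective, $(A_s,C_s)$ is observable with index at most $l$. Hence there is a deadbeat observer gain $G$ such that $\bar A:=A_s-GC_s$ satisfies $\bar A^l=0$. For an arbitrary window $x=(u_{-l},\dots,u_{-1},y_{-l},\dots,y_{-1})$, define
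$$\Theta x:=\sum_{k=1}^l\bar A^{k-1}\big((B_s-GD_s)u_{-k}+Gy_{-k}\big).$$
On $\operatorname{im}D\Psi(0)$, this is the current state of the linearized plant. Therefore $\Delta:=C_s\Theta-\partial_xg_0(0)$ vanishes on that subspace. Set
$$g(x,u):=g_0(x,u)+\Delta\,\big(x-\Psi(T(x))\big).$$
Then $g=g_0$ on $X\times\mathbb R^m$, and $Dg(0)=[C_s\Theta\ \ D_s]$.

In the linearization of the resulting map $f$, the identity $\bar A^l=0$ gives, for every window $x$,
$$\Theta x^+=\bar A\Theta x+(B_s-GD_s)u+G(C_s\Theta x+D_su)=A_s\Theta x+B_su.$$
If $F_s$ stabilizes $(A_s,B_s)$, then $u=F_s\Theta x$ drives $\Theta x$, $u$ and $y$ to zero, and hence also $x$. Thus $f\in\Sigma_M$ for large $M$. ∎

### B. Proof of Theorem 1

**(i) Confinement.** Let $S:=\mathcal Z\cap(X\times\mathbb R^m)$. By Lemma 1, there is an isolating neighborhood $N\subseteq\mathcal L_0+\mu\mathbb B$. Call a trajectory $z_{-1}=0,z_0,\dots,z_t$ in $S$ *$\delta$-cautious* if each $z_k$ with $k\ge0$ is within $\delta$ of an earlier point.

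**(i).a For some $\delta>0$, all $\delta$-cautious trajectories lie in $N$.**

Suppose not. For each $\delta$, take a $\delta$-cautious trajectory whose last point $z_t$ is its only point outside $N$. Let $W_\delta\subseteq N+\delta\mathbb B$ be the set of its points.

Each point has a predecessor in $W_\delta$, since $0$ is its own predecessor. Each point except $z_t$ has a successor in $W_\delta$. Moreover, $|z_t-z_j|\le\delta$ for some $j<t$. Hence $z_{j+1}\in W_\delta$ satisfies
$$|f(z_t)-x_{j+1}|\le\delta\max_\Omega|Df|.$$

Along a sequence $\delta\to0$, the sets $W_\delta$ converge in the Hausdorff metric to a compact set $W\subseteq N$. By the preceding properties, $W$ is invariant. It contains an accumulation point of the last points, which lie in $S\setminus N$. This contradicts the fact that $\operatorname{Inv}(N)$ lies in the relative interior of $N$.

**(i).b Safe controllers are cautious.**

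Fix $\delta$ as in (i).a. Choose $c_1,\dots,c_k\in\mathcal Z\setminus\delta\mathbb B$ such that the balls $c_i+\frac\delta4\mathbb B$ cover $\mathcal Z\setminus\delta\mathbb B$. Let $b_i$ be a smooth function that equals $1$ on $c_i+\frac\delta4\mathbb B$ and vanishes outside $c_i+\frac\delta2\mathbb B$. Define
$$f_i:=f+\lambda b_ie_n,\qquad\lambda>\max_{\mathcal Z}|f|+\max_{z\in\mathcal Z}|z|.$$

Take a controller that is safe for $\{f,f_1,\dots,f_k\}$. Its closed loop with $f$ lies in $S$. Suppose some $z_t$ is farther than $\delta$ from all of $0,z_0,\dots,z_{t-1}$, and choose $i$ with $|z_t-c_i|\le\delta/4$. Then $b_i$ vanishes at the earlier points, so the closed loop with $f_i$ produces the same $z_0,\dots,z_t$. Its next state $f(z_t)+\lambda e_n$ violates the constraints, a contradiction. Hence the closed loop with $f$ is $\delta$-cautious and stays in $N$.

**(ii) The universal controller.**

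**(ii).a A backup law.**

We use switching in the manner of [19]. The map $(A,B,F)\mapsto(A+BF)^M$ is uniformly continuous on bounded sets. Hence there is a finite list $\mathcal F$ of gains that contains, for each plant in $\Sigma_M$, a *good* gain with $|(A+BF)^M|\le\frac23$.

By (4), there are $c_0\ge1$ and $r_0>0$, uniform over $\Sigma_M$ and $\mathcal F$, with the following property. From $|x|\le r_0$, a block of $M$ steps with $u=Fx$ stays in $\mathcal Z$, and the state norm stays at most $c_0|x|$. For a good gain, the block ends with norm at most $\frac34|x|$.

The backup law goes through the list. It moves to the next gain whenever a block fails to contract the state norm by the factor $\frac34$. It never discards a good gain, so fewer than $|\mathcal F|$ blocks fail. From $|x|\le r:=r_0c_0^{-|\mathcal F|}$, it therefore respects the constraints and drives $x$ to $0$.

**(ii).b Definition and safety.**

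Let $v^1,v^2,\dots$ list all finite input sequences with rational entries, each infinitely often. Episode $k$ has two parts.

1. Restart the backup law and run it, for at least one block, until $|x|\le r/k$.
2. Test whether $v^k$, applied from the current state, respects the constraints and ends in $r\mathbb B$ for every plant in $\Sigma_M$ that agrees with all transitions observed so far. If so, apply it.

The true plant is always among those tested, so this controller is safe for $\Sigma_M$.

**(ii).c Continuation.**

This step is a connectedness argument in the spirit of [11]. Let $\mathcal D$ be the closure of $\{0,z_0,z_1,\dots\}$ for the closed loop with $f$. An *excursion* is a finite trajectory of $f$ in $\operatorname{int}\mathcal Z$ that leads from the state $0$ to a state in $\operatorname{int}(r\mathbb B)$.

Suppose the excursion with input $v$ lies in $\mathcal D$. Let $\eta_k$ be the largest distance from one of its points to the data available at the $k$-th test, including the origin. Then $\eta_k\to0$. Every tested plant $\tilde f$ satisfies $|\tilde f-f|\le2M\eta_k$ on the excursion.

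Apply an input $v'$ of the same length to $\tilde f$ from the current state. By induction over time, the response differs from the excursion by at most a constant times
$$r/k+|v'-v|+\eta_k,$$
provided this quantity is small enough to keep the response in $\mathcal Z$. The constant depends only on $M$ and the length. Hence the test succeeds whenever $k$ is large and $v^k$ lies in a fixed neighborhood of $v$.

Each rational input in this neighborhood is therefore applied infinitely often, from states tending to $0$. By continuity and density, every excursion with input near $v$ is a limit of closed-loop segments, and so lies in $\mathcal D$. Among the excursions of a given length, those in $\mathcal D$ thus form an open set. They also form a closed set. We conclude:

> (C) Every excursion in $\mathcal D$ is a limit of closed-loop segments, and it remains in $\mathcal D$ under every continuous deformation through excursions.

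**(ii).d Shadowing and deformation.**

From now on, we use the coordinates given by $\Psi$ and write $f$ for the dynamics in these coordinates. Definition 1 and (C) are unaffected by this homeomorphism. Put $L:=\mathcal L_\varepsilon$, and let $U\supset L$ be the open set corresponding to $\operatorname{int}\mathcal Z$. Take $\nu$ and $\rho$ as in Lemma 2(ii).

Consider a trajectory of length $\nu$ in $L+\rho\mathbb B$ that leads from a state $x$ to a state $x'$ under the input $v$. Define
$$(\xi,\zeta)\mapsto\big(\xi,\ \text{final state from }\xi\text{ under }v+\Gamma^\dagger\zeta\big).$$
At $(x,0)$, the derivative of this map is block triangular with identity diagonal blocks. Its first and second derivatives are bounded near that point, uniformly over all such trajectories.

The inverse function theorem therefore gives uniform constants $c,\rho_0>0$ with the following property. If $e:=\max\{|\xi-x|,|\xi'-x'|\}\le\rho_0$, then there is a trajectory from $\xi$ to $\xi'$ within $ce$ of the given one, depending continuously on $(\xi,\xi')$. We call this *re-steering*.

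A *round trip* is a trajectory from the state $0$ to the state $0$. We pad round trips with zeros whenever needed. Re-steering has two consequences.

> (P1) There is $c_1$ such that, for small $\delta$, every $\delta$-trajectory in $K^\delta$ that begins and ends at $0$ is within $c_1\delta$ of a round trip. One prescribed state can be matched exactly.

To see this, cut the $\delta$-trajectory into blocks of $\nu$ steps, with a block boundary at the prescribed state. In each block, the true trajectory with the same initial state and inputs deviates by at most a constant times $\delta$. For small $\delta$, it lies in $L+\rho\mathbb B$ by Lemma 1(ii). Re-steer it to the initial state of the next block.

> (P2) There is $\rho_1>0$ such that the following holds. If a round trip in $L+\rho_1\mathbb B$ contains $z$, and $|z'-z|\le\rho_1$, then it can be deformed through round trips in $U$ into one that contains $z'$.

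To see this, move $z$ along the segment to $z'$, and re-steer the $\nu$ steps before it and the $\nu$ steps after it. All points move by at most a constant times $\rho_1$, so they stay in $U$ if $\rho_1$ is small.

Round trips in $U$ are excursions. Hence (C) and (P2) show that, if a round trip lies in both $\mathcal D$ and $L+\rho_1\mathbb B$, then its whole $\rho_1$-neighborhood lies in $\mathcal D$. The radius $\rho_1$ does not depend on the length of the round trip.

**(ii).e Induction.**

Choose $\delta$ so small that (P1) holds, $K^\delta+c_1\delta\mathbb B\subseteq L+\rho_1\mathbb B$, and $(1+2c_1)\delta\le\rho_1$. We claim that
$$K_j^\delta+(1+c_1)\delta\mathbb B\subseteq\mathcal D\qquad\text{for all }j.\tag{15}$$
For $j=0$, use the round trip that rests at the origin.

Assume (15) for $j$, and let $z\in K^\delta_{j+1}$. By Lemma 2(i) and (P1), some round trip passes within $c_1\delta$ of $z$ and lies in
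$$K_{j+1}^\delta+c_1\delta\mathbb B\subseteq K_j^\delta+(1+c_1)\delta\mathbb B\subseteq\mathcal D.$$
Its $\rho_1$-neighborhood lies in $\mathcal D$ and contains $z+(1+c_1)\delta\mathbb B$. This proves (15).

Since $L\subseteq K_j^\delta$ for some $j$, every finite trajectory in $L$ is within $c_1\delta$ of a piece of a round trip in $\mathcal D$. Applying (C) and letting $\delta\to0$ proves (ii).

**(iii) Equality.** The plants $f_i$ have the same linearization at $0$ as $f$, so they lie in $\Sigma_M$ for large $M$. Thus (i) gives the right inclusion in (6), and (ii) gives the left one.

Since $(\mathcal Z_s)_\varepsilon=\mathcal Z_{s+\varepsilon}$, the same argument gives
$$\overline{\textstyle\bigcup_{\varepsilon>0}\mathcal L_{s+\varepsilon}}\subseteq\mathcal R(\mathcal Z_s)\subseteq\mathcal L_s.$$
For each $z\in\mathbb Q^d$, the function $s\mapsto\operatorname{dist}(z,\mathcal L_s)$ is nondecreasing. Outside a countable set of $s$, all these functions are continuous. For such $s$, the two outer sets are closed and have the same distance from every rational point, so they are equal. ∎

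### C. Proof of Theorem 2

The proof uses finitely many smallness conditions on $\theta$. Each requires a term $O(\theta^\beta)$ with $\beta>0$ to be at most $\varepsilon$. All of them hold if $\theta\le(\varepsilon/M)^C$ and $C$ is large enough.

**(i).a The first record.**

Let $z_t^{\mathrm{lin}}$ be the response of the linearization $(A,B)$ at $0$, from the zero state, to the input of Step 1 divided by $\theta$. By induction over the $T_0:=m(n+1)$ steps,
$$z_t=\theta z_t^{\mathrm{lin}}+O(\theta^2)\in\varepsilon\mathbb B\subseteq\mathcal Z,$$
and the final state is $O(\theta)$.

Take $(a,b)\in\mathbb R^n\times\mathbb R^m$, and put $\chi_t:=a^\top x_t^{\mathrm{lin}}+b^\top u_t^{\mathrm{lin}}$ and $\eta:=\max_{t<T_0}|\chi_t|$. Let $t_j:=(j-1)(n+1)$, $g_0^j:=b_j$, and $g_k^j:=a^\top A^{k-1}Be_j$ for $k\ge1$. Then
$$\chi_t=\sum_{j:\,t_j\le t}g^j_{t-t_j}.$$

We show by induction on $j$ that $g_k^j=O(\eta)$ for all $k\le T_0+\nu$. Suppose this holds for all smaller indices. The equations for $\chi_{t_j},\dots,\chi_{t_j+n}$ then give the bound for $k\le n$, and the Cayley–Hamilton theorem gives it for the remaining $k$.

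Thus $b=O(\eta)$ and $a^\top\Gamma(0,\dots,0)=O(\eta)$, which implies $a=O(\eta)$. Hence the matrix with columns $z_t^{\mathrm{lin}}$ satisfies $1/\underline\sigma=O(1)$. The same holds for the matrix with columns $(z_t^{\mathrm{lin}},1)$ and $(0,1)$, and $P$ differs from it by $O(\theta)$. So the first record is $\kappa$-regular for some $\kappa=O(1)$.

Let $P_0$ be the invertible matrix with columns $(p,1)$, $p\in\{0,e_1,\dots,e_d\}$. We enlarge $\kappa$ so that $\kappa\ge\max\{d+1,2|P_0^{-1}|\}$, and keep it fixed from now on. By Lemma 4, the zero vertex and its self-loop belong to the graph.

**(i).b One block.**

Suppose all records so far are $\kappa$-regular. Consider a block of a route with
$$|x_t-\bar x_0|\le\theta^{3/4},\qquad|x^{\mathrm f}-\bar x_\nu|\le\theta^{3/4}.\tag{16}$$
By (11), the predicted deviations satisfy
$$\hat x_{k+1}-\bar x_{k+1}=D\hat f_{\bar z_k}\,(\hat z_k-\bar z_k)+r_k,\qquad|r_k|\le\theta^{3/2}.$$
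The Jacobians are $O(1)$, and $\hat\Gamma$ has full row rank with $|\hat\Gamma^\dagger|\le2M$. Thus (12) has a feasible solution with $\hat z_k-\bar z_k=O(\theta^{3/4})$, and the optimal solution obeys the same bound. In particular, $\hat z_k\in\mathcal Z$.

Lemma 4 gives $\hat f_{\bar z_k}(\hat z_k)-f(\hat z_k)=O(\theta^{3/2})$. As long as $z_{t+k}\in\mathcal Z$, we therefore have
$$|x_{t+k+1}-\hat x_{k+1}|\le M|x_{t+k}-\hat x_k|+O(\theta^{3/2}).$$
Induction over $k$ yields
$$|z_{t+k}-\bar z_k|=O(\theta^{3/4})\le\varepsilon/2\quad(k<\nu),\qquad x_{t+\nu}-x^{\mathrm f}=O(\theta^{3/2}).\tag{17}$$
Since $\bar z_k\in\mathcal Z_{\varepsilon/2}$, the block respects the constraints. If $x^{\mathrm f}=\bar x_\nu$, the first condition in (16) holds again for the next block. It also holds at the end of Step 1.

**(i).c New records and termination.**

In Step 2, (17) shows that the stored point is $z=c+\theta p+O(\theta^{3/2})$, which is within $\varepsilon/2$ of $c$. By (10) and (11), the next state differs from that of the next node by $O(\theta)\le\theta^{3/4}$. Thus (16) holds when the route is resumed.

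The new record satisfies $|z^i-c|\le2\theta$ and $P=P_0+O(\theta^{1/2})$. It is therefore $\kappa$-regular with the same $\kappa$. Consequently, the constants do not grow from one record to the next, and feasibility and constraint satisfaction hold for all times.

Each node becomes a center at most once, and $|\mathcal G|\le(2M\theta^{-2}+1)^d$. The graph has at most $|\mathcal G|^\nu$ vertices, so each padded route in Step 2 has at most $2|\mathcal G|^\nu+3\nu$ nodes. Learning thus takes at most
$$T_0+(d+1)|\mathcal G|\big(2|\mathcal G|^\nu+3\nu\big)\le\theta^{-C}$$
time steps.

**(ii) Completeness.**

Consider the graph at the end of Step 2. For $z\in S$, let $[z]$ be a fixed nearest point of $\theta^2\mathbb Z^d$. Then $|[z]-z|\le\sqrt d\,\theta^2\le\varepsilon/2$, so $[z]$ is a node.

By Lemmas 1(ii) and 2(ii), we can choose $\delta\le\theta^2$ such that $\underline\sigma(\Gamma)\ge3/(4M)$ along all $\delta$-trajectories of length $\nu$ in $K^\delta$. This $\delta$ depends on the plant, but it is used only in the analysis.

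We show by induction that $[z]$ is certified for every $z\in K_j^\delta$. This is clear for $j=0$. Assume it for $j$. For $z\in K_{j+1}^\delta$, the node $[z]$ is within $\delta+2\sqrt d\,\theta^2\le\theta/2$ of a certified node. Since Step 2 has ended, that node is within $\theta/2$ of a center. Hence $[z]$ is covered for every $z\in K^\delta_{j+1}$.

Now take any finite trajectory in $K_{j+1}^\delta$, possibly a single point. By Lemma 2(i), extend it to a $\delta$-trajectory $(z_k)$ in $K_{j+1}^\delta$ with $\nu$ additional zeros at each end. Put $\bar z_k:=[z_k]$. Lemma 4 gives
$$\hat f_{\bar z_k}(\bar z_k)-\bar x_{k+1}=O(\theta^2),\qquad\hat\Gamma(\bar z_k,\dots,\bar z_{k+\nu-1})=\Gamma(z_k,\dots,z_{k+\nu-1})+O(\theta).$$
Both conditions in (11) follow. Thus $(\bar z_k)$ defines a closed walk through the zero vertex, which lies in $\mathcal C$. This completes the induction. Since $\mathcal L(S)\subseteq K_j^\delta$ for all large $j$, it also proves (ii).

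**(iii) Performance.**

Let $z^*$ be a cheapest equilibrium in $\mathcal L(S)$. Rounding the constant trajectory at $z^*$ as in (ii) gives a self-loop in $\mathcal C$ with cost at most $\ell(z^*)+\varepsilon/2$. The chosen self-loop is no more expensive, and (17) gives the claim on setpoint tracking.

Let $\lambda^*$ be the least mean cost of a cycle in $\mathcal C$. Rounding an optimal trajectory of length $T$ in $\mathcal L(S)$ gives a walk of $T$ edges in $\mathcal C$ with cost at most $T\,(J(\mathcal L(S))+\varepsilon/2)$. This walk decomposes into cycles and a path with fewer edges than $\mathcal C$ has vertices. Its cost is therefore at least $T\lambda^*$ minus a constant independent of $T$. Letting $T\to\infty$ gives $\lambda^*\le J(\mathcal L(S))+\varepsilon/2$. Together with (17), this proves (13). ∎
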